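\documentclass[prd,aps,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\sa}{\bm\sigma\!\cdot\!\bm a\,}
\newcommand{\sap}{\bm\sigma\!\cdot\!\bm a'\,}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Semileptonic $B_c$ decays to $P$-wave charmonia\\
through second order in the quark velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Predictions for $B_c\to\chi_{c0},\chi_{c1},\chi_{c2},h_c$ semileptonic decays
depend strongly on the hadronic model. We analyze the fourteen vector and
axial-vector form factors through second order in the heavy-quark velocity $v$,
including Wigner rotations, the fine-structure distortion of the wave functions
and hard QCD corrections to the currents. They reduce to five functions, and so
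obey nine relations that do not depend on the interquark potential. Three of the
relations are intrinsically of second order. They fix the ratio $A/V_1$ for the
$h_c$, the charge density for the $\chi_{c1}$, and the difference between the
leading $h_c$ amplitude and the spin average of the $\chi_{cJ}$ amplitudes.
The relations are checked analytically against the one-gluon-exchange form
factors. They determine all four semitauonic spectra from the light-lepton
helicity amplitudes up to $O(v^3)$, which allows a test of lepton universality
without a hadronic model. We also compare with published form factors and give
simple estimates of the ratios $\mathcal R(X)$ and the polarization fractions.
\end{abstract}
\maketitle

\section{Introduction}

Tests of lepton universality in $b\to c\tau\nu$ transitions now include the
$B_c$ meson. The ratio $\mathcal R(J/\psi)$ of the semitauonic to the semimuonic
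rate has been measured by LHCb \cite{LHCbR}, and its Standard Model value is
known from lattice QCD \cite{HPQCD}. Decays to the $P$-wave states
$X=\chi_{c0},\chi_{c1},\chi_{c2},h_c$ feed down into this measurement, and they
offer four further ratios $\mathcal R(X)$. LHCb has seen $B_c$ decays to
$\chi_c\pi$ \cite{LHCbchi}, but neither data nor lattice results exist for the
semileptonic form factors.

These form factors have been computed in quark models and Bethe-Salpeter
approaches \cite{Chang,QM}, QCD sum rules (QCDSR) \cite{Azizi}, the light-front
quark model (LFQM) \cite{LFQM}, hard-gluon factorization in nonrelativistic QCD
(NRQCD) \cite{Zhu,WangZhu,Biswas}, and the perturbative QCD (PQCD) approach of
Rui, Zhang and Zhang \cite{Rui}. The factorization approaches apply at large
recoil, and their results are extrapolated to the region where the $\tau$ modes
occur. The predictions disagree. For example, $\mathcal R(\chi_{c0})$ is $0.22$
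in Ref.~\cite{Rui}, $0.185(3)$ in the recent analysis \cite{Biswas}, and about
$0.11$ in the LFQM.

Heavy-quark spin symmetry \cite{Jenkins} gives model-independent information.
The closest earlier work is that of Colangelo {\it et al.} \cite{Colangelo}.
They find one universal function at leading order, seven more from the $1/m_Q$
currents, and several dozen from the $1/m_Q^2$ currents and Lagrangian
insertions. They extract relations at $O(1/m_Q)$, and note that the number of
functions makes this difficult in the velocity expansion. That two overlap
integrals govern these decays was found earlier, within a Bethe-Salpeter model,
by Chang {\it et al.} \cite{Chang}.

In this paper we carry the velocity expansion through second order, which
matters because $v^2\approx0.25$ in charmonium. The number of functions stays
small because the spectator is heavy, so that its spin can be followed
explicitly, as is done for radiative transitions \cite{KF,BPV}. We obtain nine
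relations among the fourteen form factors, valid for an arbitrary potential and
with errors of $O(v^3)$. To our knowledge no such set has been given before.
The relations do not fix the absolute rates, which still require the five
remaining functions.

Section~\ref{sec:kin} sets up the kinematics and states our assumptions. In
Sec.~\ref{sec:ff} we derive the form factors, the relations and the decay rates.
Section~\ref{sec:num} contains an analytic check and the numerical discussion,
and Sec.~\ref{sec:con} concludes.

\section{Kinematics and meson wave functions}\label{sec:kin}

Let $M,P_1$ and $m,P_2$ be the masses and momenta of the $B_c^-$ and of the
charmonium, with $q=P_1-P_2$ and $w=\cosh y=P_1\cdot P_2/(Mm)$. We use the frame
in which the two mesons have velocities $-u\bm e_3$ and $+u\bm e_3$, and define
\begin{equation}
u=\tanh\frac y2,\quad s=\sinh\frac y2,\quad c=\cosh\frac y2,\quad
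u_0=\frac{M-m}{M+m},\quad x=\frac u{u_0}.
\end{equation}
Then $q^2=c^2(M-m)^2(1-x^2)$. At $q^2=0$ one has $u=u_0$ and
$s_0,c_0=(M\mp m)/(2\sqrt{Mm})$. Since $u_0<0.3$, we count $u=O(v)$ over the
whole decay region. Different modes are always compared at equal $u$.

We write the matrix elements of $V^\mu=\bar c\gamma^\mu b$ and
$A^\mu=\bar c\gamma^\mu\gamma_5b$ in this frame as $2\sqrt{Mm}\,\cV^\mu$ and
$2\sqrt{Mm}\,\cA^\mu$. A helicity-zero state couples to the components $0$ and
$3$ of one current, denoted $\cJ$. This is $\cV$ for $\chi_{c1},h_c$ and $\cA$
for $\chi_{c0},\chi_{c2}$. For an axial-vector meson with transverse
polarization $\bm e$, and with $j=1,2$,
\begin{equation}
\cV^j=\cV^\perp e_j^*,\qquad \cA^j=-i\cA^\perp(\bm e_3\times\bm e^*)_j .
\end{equation}
For the $\chi_{c2}$ the two currents are interchanged. The reduced helicity
amplitudes are
\begin{equation}\label{eq:H}
H_t=\cJ^0+x\cJ^3,\qquad H_0=\cJ^3+x\cJ^0,\qquad H_\mp=\cV^\perp\pm\cA^\perp .
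\end{equation}

Our dynamical assumption is the standard NRQCD velocity counting \cite{BBL},
with $\Lambda_{\rm QCD}\lesssim m_cv^2$. We use three known consequences of it
\cite{BBL,review,KF,BGV}.
\begin{enumerate}
\item In the meson rest frame the Hamiltonian is
$\bm p^2/(2\mu)+U(r)+H'$, with $\mu$ the reduced mass. The potential $U$ is
independent of spin and flavor, and we leave it arbitrary. The correction $H'$
is of relative order $v^2$. It contains spin-independent, spin-orbit and tensor
terms, which we also leave arbitrary, and a spin-spin term proportional to
$\delta^3(\bm r)$.
\item Terms in the weak currents that contain a gluon field start at $O(v^3)$.
Fock states with a gluon contribute at $O(v^2)$ only through chromoelectric
dipole transitions, which do not act on the spins.
\item At relative order $v^2$ the only spin-dependent term of the boost
generator is the free-particle term, proportional to $\bm\sigma\times\bm p/m_Q$,
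of each quark.
\end{enumerate}
The $O(v^2)$ corrections to a finite boost are additive at this order. By item 3
the spins are therefore boosted as those of free quarks. Lorentz contraction,
the interaction term of the boost, normalization factors and the Fock-state
contribution give an operator $\mathcal N=1+O(v^2)$. It is the same for all
currents and does not act on the spins. We will not need its form.

Let $\bm p$ and $\bm p'$ be the momenta of the active quark in the rest frames
of the initial and final mesons. The spectator momentum is conserved, so
\begin{equation}
\bm p'=\bm p+k\bm e_3,\qquad k=2m_cu,
\end{equation}
up to corrections that belong to $\mathcal N$. At leading order the orbital wave
functions are $R_S(r)/\sqrt{4\pi}$ and $i\sqrt{3/4\pi}\,\hat r_iR_P(r)$. Write
$\langle f(\bm p)\rangle_i=\langle P_i|e^{i\bm k\cdot\bm r}f(\bm p)|S\rangle$
with $\bm k=k\bm e_3$, and define
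\begin{equation}\label{eq:IG}
I=\sqrt3\int dr\,r^2R_PR_S\,j_1(kr),\qquad
G=-\frac{\sqrt3}{k}\int dr\,rR_PR_S'\,j_1(kr).
\end{equation}
Because
$e^{i\bm k\cdot\bm r}p_lR_S=-\partial_{k_l}(e^{i\bm k\cdot\bm r}R_S'/r)$,
we have $\langle p_l\rangle_i=\partial_{k_l}(k_iG)$. Hence
\begin{equation}\label{eq:orb}
\langle1\rangle_i=I\delta_{i3},\qquad
\langle p_j\rangle_i=G\delta_{ij},\qquad
\langle p_3\rangle_i=G_\parallel\delta_{i3},\qquad
G_\parallel=\frac{d(uG)}{du}.
\end{equation}
In our counting $I=O(1)$ and $G/m_c=O(v)$.

\section{Form factors through second order in $v$}\label{sec:ff}

We use the abbreviations
\begin{equation}
\eps_{b,c}=\frac1{2m_{b,c}},\quad \eps_\pm=\eps_c\pm\eps_b,\quad
z=\frac{m_c}{m_b},\quad \bm a=\eps_b\bm p,\quad
\bm a'=\eps_c\bm p'=\eps_c\bm p+u\bm e_3,\quad \bm n=\bm e_3\times\bm p .
\end{equation}
Up to normalization, the Dirac spinor of the $b$ quark is
$e^{-\alpha_3y/4}(1,\sa)^T$ and that of the $c$ quark is
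$e^{\alpha_3y/4}(1,\sap)^T$, where $\alpha_3=\gamma^0\gamma^3$. The two boosts
cancel for $\gamma^{0,3}$ and $\gamma^{0,3}\gamma_5$, and combine into
$c-s\alpha_3$ in the other cases. Through $O(v^2)$ the bilinears are
\begin{align}
\gamma^0&:\ 1+\sap\sa, &
\gamma^0\gamma_5&:\ \sa+\sap,\nonumber\\
\gamma^3&:\ \sigma_3\sa+\sap\sigma_3, &
\gamma^3\gamma_5&:\ \sigma_3+\sap\sigma_3\sa,\nonumber\\
\gamma^j&:\ \sigma_j\sa+\sap\sigma_j-u\sigma_j\sigma_3, &
\gamma^j\gamma_5&:\ c\sigma_j+\sap\sigma_j\sa
 -u(\sigma_j\sigma_3\sa+\sap\sigma_j\sigma_3),\nonumber\\
1&:\ c-\sap\sa-u(\sigma_3\sa-\sap\sigma_3), &
\gamma_5&:\ \sa-\sap-u\sigma_3 .\label{eq:bil}
\end{align}
In this frame each bilinear contains only even or only odd powers of $v$.

The spectator is not touched by the current, and its spin overlap is the scalar
bilinear with $\bm a\to-\eps_c\bm p$ and $\bm a'\to-\eps_c\bm p'$. Its
spin-dependent factor is the Wigner rotation
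$1+iu\eps_c\,\bar{\bm\sigma}\cdot\bm n$. We represent the spin singlet by the
matrix $1/\sqrt2$ and the triplet by $\sigma_l/\sqrt2$. The spectator spin
$\bar{\bm\sigma}$ then acts as $-\bm\sigma$ from the right. A bilinear $B$
therefore produces the matrix
\begin{equation}\label{eq:M}
B\,(1-iu\eps_c\,\bm\sigma\cdot\bm n)=\cM_0+\bm\cM\cdot\bm\sigma .
\end{equation}
The amplitude is the matrix element of
$\mathcal Ne^{i\bm k\cdot\bm r}\cM_0$ for the $h_c$, and of
$\mathcal Ne^{i\bm k\cdot\bm r}\cM_l$ for the triplet states, taken between
rest-frame wave functions that include $H'$.

Hard gluons replace the vertices by \cite{Neubert,BLPR}
\begin{equation}
C_1\gamma^\mu+C_2v_b^\mu+C_3v_c^\mu,\qquad
(\eta_A\gamma^\mu+D_2v_b^\mu+D_3v_c^\mu)\gamma_5 ,
\end{equation}
where $v_b\simeq(1,2\bm a-u\bm e_3)$ and $v_c\simeq(1,2\bm a'+u\bm e_3)$ are the
quark velocities. We take the coefficients at $v_b\cdot v_c=1$ and set
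$D=D_2+D_3$. At tree level $C_1=\eta_A=1$ and the others vanish. The
combinations that occur are
\begin{align}
\eta_V&=C_1+C_2+C_3, & \lambda_V&=C_1-C_2+3C_3, &
\kappa_V&=C_1\eps_++2C_2\eps_b+2C_3\eps_c,\nonumber\\
\zeta&=C_1\eps_-+2(C_2+C_3)\eps_+, & \lambda_A&=\eta_A-2D, &
\kappa_A&=\eta_A\eps_+-D\eps_- .
\end{align}
Multiplying out Eq.~(\ref{eq:M}), with $\bm a'\times\bm a=u\eps_b\bm n$, gives
Table~\ref{tab:M}. The table is complete through $O(v^2)$, except that we drop
$O(\alpha_sv^2)$ terms in the entries that start at order one.

\begin{table}[h]
\caption{Singlet and triplet parts of the currents. There is no sum over $j$.
The off-diagonal components $\cM_l(A^{l'})$, $l\ne l'$, are $O(v^2)$ and are
not needed.}\label{tab:M}
\begin{tabular}{lll}
\hline\hline
 & $\cM_0$ & $\bm\cM$\\ \hline
$V^0\quad$ & $\eta_V(1+\bm a\cdot\bm a')\qquad$ & $-iu\zeta\,\bm n$\\
$V^3$ & $\lambda_Vu+\kappa_Vp_3$ & $-iC_1\eps_-\bm n$\\
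$V^j$ & $\kappa_Vp_j$ & $-iC_1\,\bm e_j\times(\eps_-\bm p+2u\bm e_3)$\\
$A^0$ & $0$ & $\lambda_Au\,\bm e_3+\kappa_A\bm p$\\
$A^3$ & $0$ & $\cM_3=\eta_A(1-\bm a\cdot\bm a'+2a_3a_3')$\\
$A^j$ & $-2iu\eta_A\eps_+n_j$ &
$\cM_j=\eta_A(1+\frac32u^2+u\eps_-p_3-\bm a\cdot\bm a'+2a_ja_j')$\\
\hline\hline
\end{tabular}
\end{table}

Parity and charge conjugation keep the $B_c$ and $h_c$ pure spin singlets and
the $\chi_{cJ}$ pure triplets, even in the presence of $H'$. The amplitudes then
fall into two classes. Five {\it large} amplitudes come from the entries of
order one. They feel $H'$ and $\mathcal N$ at $O(v^2)$, and we keep them as
separate functions $I_h,I_0,I_1,I_{2L},I_{2T}$, each equal to $I+O(v^2)$.
The nine {\it small} amplitudes come from entries that are already $O(v)$ or
$O(v^2)$. In these, $H'$ and $\mathcal N$ contribute only at $O(v^3)$, and
Eq.~(\ref{eq:orb}) suffices. Below we drop an overall phase for each meson and
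use the form factor definitions of Ref.~\cite{Rui}.

\subsection{$B_c\to\chi_{c0}$ form factors}

The state is $\delta_{il}/\sqrt3$ in the orbital index $i$ and the spin index
$l$. Contracting it with $\langle\cM_l\rangle_i$ gives
\begin{equation}\label{eq:c0}
\cA^3=\frac{\eta_AI_0}{\sqrt3},\qquad
\cA^0=\frac{\lambda_AuI+\kappa_A(G_\parallel+2G)}{\sqrt3}.
\end{equation}
The form factors are $F_0=(c/c_0)H_t$ and $F_+=(s_0/s)H_0$.

\subsection{$B_c\to\chi_{c1},h_c$ form factors}

For the $h_c$ we need $e_i^*\langle\cM_0\rangle_i$, which gives
\begin{equation}\label{eq:hc}
\cV^0=\eta_VI_h,\qquad \cV^3=\lambda_VuI+\kappa_VG_\parallel,\qquad
\cV^\perp=\kappa_VG,\qquad \cA^\perp=2u\eta_A\eps_+G .
\end{equation}
The $\chi_{c1}$ state is $\epsilon_{nil}e_n/\sqrt2$, and we obtain
\begin{equation}\label{eq:c1}
\cV^0=\sqrt2\,u\zeta G,\quad \cV^3=\sqrt2\,C_1\eps_-G,\quad
\cV^\perp=\frac{C_1}{\sqrt2}\left[2uI+\eps_-(G_\parallel+G)\right],\quad
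\cA^\perp=\frac{\eta_AI_1}{\sqrt2}.
\end{equation}
For both mesons, with $\lambda=4M^2m^2(w^2-1)$,
\begin{gather}
V_0=\frac{s_0}{s}H_t,\qquad V_1=\frac{\cV^\perp}{s_0},\qquad
A=\frac{s_0}{sc}\cA^\perp,\nonumber\\
(M^2-m^2-q^2)(M-m)V_1-\frac{\lambda V_2}{M-m}=4m\sqrt{Mm}\,(M-m)\,cH_0 .
\label{eq:conv1}
\end{gather}
Two of the amplitudes, $\cA^\perp$ of the $h_c$ and $\cV^0$ of the $\chi_{c1}$,
first appear at $O(v^2)$. Both are proportional to $G$, so they introduce no
new function. In particular,
\begin{equation}\label{eq:AV}
\frac{A^{h_c}(q^2)}{V_1^{h_c}(q^2)}
=\frac{(M-m)^2}{Mm(w+1)}\,\frac{\eta_A\eps_+}{\kappa_V},\qquad
\left.\frac{H_t}{H_0}\right|_{\chi_{c1}}
=\frac{u\zeta+xC_1\eps_-}{C_1\eps_-+xu\zeta}.
\end{equation}
At tree level the second equation says that
$P_{2\mu}\langle\chi_{c1}|V^\mu|B_c\rangle=0$: the transition charge density
vanishes in the $\chi_{c1}$ rest frame.

\subsection{$B_c\to\chi_{c2}$ form factors}

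The state is $(3\delta_{i3}\delta_{l3}-\delta_{il})/\sqrt6$ for helicity zero
and $(\delta_{i3}e_l+e_i\delta_{l3})/\sqrt2$ for helicity $\pm1$. Therefore
\begin{align}
\cA^3&=\sqrt{\tfrac23}\,\eta_AI_{2L}, &
\cA^0&=\sqrt{\tfrac23}\left[\lambda_AuI+\kappa_A(G_\parallel-G)\right],\nonumber\\
\cA^\perp&=\frac{\eta_AI_{2T}}{\sqrt2}, &
\cV^\perp&=\frac{C_1}{\sqrt2}\left[2uI+\eps_-(G_\parallel-G)\right].\label{eq:c2}
\end{align}
The $F$-wave admixture induced by the tensor force is contained in $I_{2L}$ and
$I_{2T}$. The form factors are
\begin{gather}
A_0=\sqrt{\frac32}\,\frac{s_0H_t}{s\sinh y},\qquad
A_1=\frac{\sqrt2\,\cA^\perp}{c_0\sinh y},\qquad
V=\frac{\sqrt2\,c_0\cV^\perp}{sc\sinh y},\nonumber\\
(M^2-m^2-q^2)(M+m)A_1-\frac{\lambda A_2}{M+m}
=\sqrt{\frac32}\,\frac{4m\sqrt{Mm}\,(M-m)\,cH_0}{\sinh y}.\label{eq:conv2}
\end{gather}

\subsection{Relations among the four modes}

Equations (\ref{eq:c0}), (\ref{eq:hc}), (\ref{eq:c1}) and (\ref{eq:c2}) express
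the nine small amplitudes through $G$ and $I$. In them $I$ may be replaced by
$I_h$ at a cost of $O(v^3)$. This gives eight relations. We display them at tree
level, with the subscripts $h,0,1,2$ labeling the mesons and $\rho=(1-z)/(1+z)$:
\begin{align}
\cA_h^\perp&=2u\cV_h^\perp, & \cV_1^0&=u\cV_1^3,\nonumber\\
\cV_1^3&=\sqrt2\,\rho\,\cV_h^\perp, &
\cV_h^3&=u\cV_h^0+\frac{d}{du}(u\cV_h^\perp),\nonumber\\
\sqrt3\,\cA_0^0&=\cV_h^3+2\cV_h^\perp, &
\sqrt{\tfrac32}\,\cA_2^0&=\cV_h^3-\cV_h^\perp,\nonumber\\
\cV_1^\perp-\cV_2^\perp&=\cV_1^3, &
\cV_1^\perp+\cV_2^\perp&=\sqrt2\left[(2-\rho)u\cV_h^0+\rho\cV_h^3\right].
\label{eq:eight}
\end{align}
The first two relate $O(v^2)$ quantities. The other six relate $O(v)$
quantities and receive no correction at $O(v^2)$.

The ninth relation concerns the large amplitudes. It is the analogue of the
equality between the $h_c$ mass and the center of gravity of the $\chi_{cJ}$
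masses \cite{LS}. Consider
\begin{equation}
\bar I=\tfrac19\left(I_0+3I_1+2I_{2L}+3I_{2T}\right).
\end{equation}
By the wave functions above, the state with $i=l=3$ has the $A^3$ amplitude
$\eta_A(I_0+2I_{2L})/3$. The state with $i=3$, $l=j$ has the $A^j$ amplitude
$\eta_A(I_1+I_{2T})/2$. Thus $\eta_A\bar I$ is the average over $l$ of the $A^l$
amplitude to the state with orbital index $3$ and spin index $l$.

To first order in $H'$, every state of the multiplet is obtained from the
unperturbed one by the same operator $1+RH'$. Here $R$ is the reduced resolvent
of the leading Hamiltonian, which is spin independent. We assume that no other
level with the same $J^{PC}$ is nearly degenerate, as is the case for the $1P$
states. In the term linear in $H'$ we may set
$\cM_l(A^{l'})=\eta_A\delta_{ll'}$. The contribution of $H'$ to $\bar I$ is then
\begin{equation}
\tfrac13\,\langle P_3|\,({\rm Tr}_{S=1}H')\,R\,e^{i\bm k\cdot\bm r}|S\rangle ,
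\end{equation}
with the trace taken over the three spin states. The spin-orbit and tensor
operators are traceless, so they drop out, and the $F$-wave admixture drops out
with them. The contact term vanishes on the $P$ wave. None of these three terms
affects the $h_c$ either. The spin-independent part of $H'$, the operator
$\mathcal N$ and the correction to the $B_c$ wave function are the same in
$\bar I$ and $I_h$. Only the currents distinguish the two, and
Table~\ref{tab:M} gives
\begin{equation}\label{eq:cog0}
\bar I-I_h=u^2I+\tfrac23u\eps_-G_\parallel
-\tfrac43\langle\bm a\cdot\bm a'\rangle_3 .
\end{equation}

The last matrix element is not a new function. The potential cancels in the
difference of the two Schr\"odinger equations, which leaves
$\langle2\eps_c\bm p'^2-\eps_+\bm p^2\rangle_3=\Delta\,I$, where
\begin{equation}
\Delta=(m_b-m_c)-(M-m)
\end{equation}
is the difference of the binding energies. With $\bm p'=\bm p+k\bm e_3$ this
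reads $\eps_-\langle\bm p^2\rangle_3=(\Delta-4m_cu^2)I-4uG_\parallel$. Since
$\bm a\cdot\bm a'=\eps_b\eps_c\bm p^2+\eps_bup_3$, we find
\begin{equation}\label{eq:ward}
2(m_b-m_c)\langle\bm a\cdot\bm a'\rangle_3
=(\Delta-4m_cu^2)I-(3+z)uG_\parallel .
\end{equation}
The same equation follows from Eq.~(\ref{eq:bil}) and the QCD Ward identity
$q_\mu\langle V^\mu\rangle=(m_b-m_c)\langle\bar cb\rangle$. Inserting it in
Eq.~(\ref{eq:cog0}) gives
\begin{equation}\label{eq:cog}
\frac{I_0+3I_1+2I_{2L}+3I_{2T}}9-I_h
=\left[u^2+\frac{8m_cu^2-2\Delta}{3(m_b-m_c)}\right]I
+\frac23\left[\eps_-+\frac{3+z}{m_b-m_c}\right]uG_\parallel .
\end{equation}

Equations (\ref{eq:eight}) and (\ref{eq:cog}) are our main result. Up to terms
of order $v^3$ and $\alpha_sv^2$, the fourteen form factors are given by the five
functions $G,I_0,I_1,I_{2L},I_{2T}$. Only Eq.~(\ref{eq:cog}) uses the contact
form of the spin-spin force, for which the nearly vanishing $1P$ hyperfine
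splitting is direct evidence \cite{LS}.

\subsection{The semileptonic differential decay rates}

In our variables the standard helicity formulas \cite{LFQM,Rui} become
\begin{equation}\label{eq:rate}
\frac{d\Gamma}{dx}=\frac{G_F^2|V_{cb}|^2m^3(M-m)^2u_0^3}{3\pi^3}\,
\frac{x^2(1-t)^2}{(1-u^2)^4}
\left\{(2+t)\left[H_0^2+(1-x^2)(H_+^2+H_-^2)\right]+3tH_t^2\right\},
\end{equation}
with $t=m_l^2/q^2$. Light leptons measure $H_0$ and $H_\pm$, up to signs. The
$\tau$ rate also needs
\begin{equation}
H_t=xH_0+(1-x^2)\cJ^0,
\end{equation}
which is normally taken from a model. The relations supply it in four steps.
\begin{enumerate}
\item By Eq.~(\ref{eq:c1}), the three light-lepton amplitudes of the
$\chi_{c1}$ give $I_1$, $G$ and $G_\parallel$.
\item These fix $\cJ^0$ for the $\chi_{c0}$, $\chi_{c1}$ and $\chi_{c2}$.
\item Then $\cA^3=H_0-x\cA^0$ gives $I_0$ and $I_{2L}$, and $H_\pm$ of the
$\chi_{c2}$ give $I_{2T}$.
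\item Equation (\ref{eq:cog}) gives $I_h$, which is $\cJ^0/\eta_V$ for the $h_c$.
\end{enumerate}
All four semitauonic spectra, and with them the ratios $\mathcal R(X)$, are thus
determined by light-lepton data, with errors of $O(v^3,\alpha_sv^2)$ in the
amplitudes. Four relations are used in this way. The other five constrain the
ten light-lepton amplitudes, so the same data can test the expansion.

\section{Numerical analysis and discussion}\label{sec:num}

We begin with an analytic check. When the recoil is large compared with the
internal velocities but $u$ is still small, our relations must be obeyed by the
one-gluon-exchange form factors. Zhu gave these in closed form from a covariant
Feynman-diagram calculation, Eqs.~(44)--(57) of Ref.~\cite{Zhu}. In this regime
the integrals (\ref{eq:IG}) are governed by the Coulomb cusps
$R_S\propto1-\gamma_ir$ and $R_P\propto r(1-\gamma_fr/2)$, with $\gamma_{i,f}$
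proportional to the reduced masses. Writing $g=\eps_cG$, one finds
\begin{equation}
g\propto u^{-4},\qquad G_\parallel=-3G,\qquad uI=(5+z)g,
\end{equation}
and $\Delta$ is negligible. Our tree-level small amplitudes become
\begin{align}
\cV_h^\perp&=(1+z)g, & \cA_h^\perp&=2u(1+z)g, & \cV_h^3&=2(1-z)g,\nonumber\\
\cV_1^3&=\sqrt2(1-z)g, & \cV_1^0&=\sqrt2\,u(1-z)g, &
\cV_1^\perp&=2\sqrt2(2+z)g,\nonumber\\
\cA_0^0&=4g/\sqrt3, & \cA_2^0&=\sqrt{2/3}\,(1-3z)g, &
\cV_2^\perp&=3\sqrt2(1+z)g .\label{eq:oge}
\end{align}
Expanding the formulas of Ref.~\cite{Zhu} in $u$ reproduces the first eight.
For the $h_c$ they give exactly $\cA^\perp/\cV^\perp=\tanh y=2u/(1+u^2)$.

The last entry needs a comment. The form factor $V$ of the $\chi_{c2}$ printed
in Eq.~(54) of Ref.~\cite{Zhu} is larger than ours by $(1+3z)^2/(1+z)^2$.
Evaluating the Dirac traces of the two diagrams again, we recover the $A_1$ of
that paper and find
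$\cV_2^\perp/\cA_2^\perp=3(1+z)\sinh y/[5+z+(3+5z)(w-1)]$.
This agrees with Eq.~(\ref{eq:oge}), so we believe that the printed factor is
an error.

For the large amplitudes we normalize $g$ by $\cV_h^\perp=(1+z)wg$. The formulas
of Ref.~\cite{Zhu} then give $uI_X=(5+z+d_Xu^2+\dots)g$, with
\begin{equation}
d_h=\frac{7+11z}2,\quad d_0=\frac{19+23z}2,\quad d_1=10+14z,\quad
d_{2L}=\frac{1+5z}2,\quad d_{2T}=6+10z .
\end{equation}
Hence $\bar I-I_h=(3+\frac{13}3z)\,ug$. The right-hand side of
Eq.~(\ref{eq:cog}) has exactly this value for every $z$. This checks the
second-order terms, including the cancellation of the spin-dependent forces.

For numerical work we take the masses of Ref.~\cite{Rui}, in GeV: $M=6.277$,
$m=3.415$, $3.511$, $3.556$, $3.525$ for $\chi_{c0},\chi_{c1},\chi_{c2},h_c$,
$m_b=4.8$, $m_c=1.5$ and $m_\tau=1.777$. With $\hat\alpha=\alpha_s/\pi$, the
one-loop coefficients are \cite{Neubert,BLPR}
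\begin{gather}
C_1=1-\hat\alpha\left(\frac43+\frac{1+z}{1-z}\ln z\right),\qquad
\eta_A=C_1-\frac43\hat\alpha,\qquad
D=-\hat\alpha\,\frac{2(1-z^2)+4z\ln z}{(1-z)^2},\nonumber\\
C_2=-\hat\alpha\,\frac{2(1-z+z\ln z)}{3(1-z)^2},\qquad
C_3=\hat\alpha\,\frac{2z(1-z+\ln z)}{3(1-z)^2}.
\end{gather}
For $\alpha_s=0.26$ they give $C_1=1.073$, $\eta_V=1.018$, $\eta_A=0.963$,
$\lambda_V=1.059$, $\lambda_A=1.086$ and
$(\kappa_V,\kappa_A,\zeta)=(1.350,1.306,0.593)\,\eps_c$.

Table~\ref{tab:cmp} compares three ratios at $q^2=0$ with the published form
factors. The first two depend only on masses and on $\alpha_s$. The first is
Eq.~(\ref{eq:AV}), and the second equals
$\sqrt2\,s_0(C_1\eps_-+u_0\zeta)/\kappa_V$. The third follows from
Eqs.~(\ref{eq:c0}), (\ref{eq:hc}) and (\ref{eq:c2}) when the large amplitudes
are set equal. We assign each an uncertainty of $v^2\approx25\%$, because the
expansion of each two-body amplitude proceeds in steps of $v^2$. The LFQM and
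NRQCD values agree with ours, although their individual form factors differ by
factors of up to four. The QCDSR and ISGW~II values do not. The PQCD values are
high by $40$--$50\%$ in the first two ratios and by a factor $2.6$ in the third.
The last discrepancy indicates that the longitudinal $h_c$ amplitude of
Ref.~\cite{Rui} is too small relative to the $\chi_{cJ}$ amplitudes.

\begin{table}[h]
\caption{Form factor ratios at $q^2=0$. The model entries are formed from the
central values compiled in Table II of Ref.~\cite{Rui}.}\label{tab:cmp}
\begin{tabular}{lcccccc}
\hline\hline
 & This work & PQCD & QCDSR & LFQM & NRQCD & ISGW II\\ \hline
$A^{h_c}/V_1^{h_c}$ & $0.15(4)$ & 0.22 & 0.43 & 0.14 & 0.15 & 0.08\\
$|V_0^{\chi_{c1}}/V_1^{h_c}|$ & $0.28(7)$ & 0.39 & 0.10 & 0.26 & 0.26 & 0.90\\
$(\sqrt3F_0^{\chi_{c0}}+2\sinh y\,A_0^{\chi_{c2}})/(3V_0^{h_c})$
 & $1.00(25)$ & 2.6 & $\cdots$ & 0.96 & 0.88 & $\cdots$\\
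\hline\hline
\end{tabular}
\end{table}

The relations also predict polarizations at each $q^2$. For the $h_c$, and for
any lepton,
\begin{equation}
\frac{d\Gamma_+}{d\Gamma_-}=\left(\frac{1-1.87u}{1+1.87u}\right)^2 .
\end{equation}
For longitudinal $\chi_{c1}$ the ratio of the $\tau$ spectrum to the
light-lepton spectrum is $(1-t)^2[1+t/2+(3t/2)H_t^2/H_0^2]$, with $H_t/H_0$
given by Eq.~(\ref{eq:AV}).

Until light-lepton data exist, integrated ratios require an ansatz. The numbers
that follow are therefore estimates and not consequences of the relations alone.
We set the five large amplitudes equal to $I$ and take
\begin{equation}
G\propto e^{-\sigma u^2},\qquad I=u\eps_cG/\xi .
\end{equation}
Oscillator wave functions of momentum widths $\beta_i,\beta_f$ give this form,
with $\xi=\beta_i^2/(4m_c^2)$ and $\sigma=2m_c^2/(\beta_i^2+\beta_f^2)$. We
choose $\xi=0.06\pm0.02$ and $\sigma=5\pm2$, whose central values correspond to
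$\beta_i=0.73$~GeV and $\beta_f=0.60$~GeV. The range of $\xi$ is meant to cover
the $O(v^2)$ differences in normalization among the large amplitudes.
Integrating Eq.~(\ref{eq:rate}) with a Gauss quadrature rule gives
Table~\ref{tab:R}.

\begin{table}[h]
\caption{Estimates of $\mathcal R(X)=\Gamma(X\tau\nu)/\Gamma(Xe\nu)$ and of the
longitudinal fraction $f_L$ for light leptons. The two errors on $\mathcal R$
come from $\xi$ and, in linear approximation, from $\sigma$. For $f_L$ they are
added in quadrature.}\label{tab:R}
\begin{tabular}{lcccc|cc}
\hline\hline
 & \multicolumn{4}{c|}{$\mathcal R(X)$} & \multicolumn{2}{c}{$f_L$}\\
$X$ & This work & PQCD \cite{Rui} & Ref.~\cite{Biswas} & LFQM \cite{LFQM}
 & This work & PQCD \cite{Rui}\\ \hline
$\chi_{c0}$ & $0.096(12)(15)$ & 0.22 & $0.185(3)$ & 0.11 & $\cdots$ & $\cdots$\\
$\chi_{c1}$ & $0.100(6)(9)$ & 0.13 & $0.147(26)$ & 0.11 & $0.18(8)$ & 0.34\\
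$\chi_{c2}$ & $0.053(2)(8)$ & 0.08 & $\cdots$ & 0.056 & $0.68(4)$ & 0.77\\
$h_c$ & $0.070(9)(13)$ & 0.12 & $0.068(2)$ & 0.071 & $0.92(5)$ & 0.68\\
\hline\hline
\end{tabular}
\end{table}

All four estimates lie below the PQCD values. The difference is largest for the
$\chi_{c0}$, where at $\sigma=5$
\begin{equation}
\mathcal R(\chi_{c0})\simeq0.057\,
\frac{1+30\xi+330\xi^2}{1+18\xi+80\xi^2}.
\end{equation}
A value of $0.185$ would need $\xi\approx0.5$, that is, quark momenta larger
than $m_c$. Within this ansatz the values of Refs.~\cite{Rui,Biswas} are
therefore hard to reconcile with a nonrelativistic $B_c$.

\section{Conclusion}\label{sec:con}

We have derived the $B_c\to\chi_{cJ},h_c$ form factors through second order in
the heavy-quark velocity, assuming NRQCD power counting but no particular
potential. Nine amplitudes are free of fine-structure corrections at this order
and are given by two overlap functions. The other five satisfy a
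center-of-gravity relation, whose correction term is fixed by the vector Ward
identity. The fourteen form factors thus depend on five functions, and the
resulting nine relations agree with one-gluon exchange where both descriptions
apply.

The relations hold over the whole decay region and need no extrapolation in
$q^2$. They discriminate among existing calculations and can be tested on the
lattice. They also turn each $\mathcal R(X)$ into a quantity calculable from
light-lepton data. Absolute branching ratios remain model dependent until the
five functions are measured or computed in lattice QCD.

\end{document}
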